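\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{previous}{Previous Work}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}

\title{Deciding left-orderability of $3$-manifold groups is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Explicit descriptions of L-spaces have led to proofs of non-left-orderability for many families of $3$-manifold groups. We turn any Boolean formula, in polynomial time, into a triangulated irreducible rational homology sphere whose fundamental group is left-orderable exactly when the formula is satisfiable. So unless $\mathrm{NP}=\mathrm{coNP}$, no efficiently verifiable description covers all the non-left-orderable $3$-manifolds.
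\end{abstract}

\section{Introduction}

A nontrivial group is left-orderable if it has a total order preserved by left multiplication. For a closed, orientable, irreducible $3$-manifold $Y$, the group $\pi_1(Y)$ is left-orderable if and only if it has a nontrivial homomorphism to $\mathrm{Homeo}_+(\R)$ \cite[Theorem 1.1]{BRW}. The L-space conjecture \cite{BGW} predicts that this fails precisely when $Y$ is an L-space.

Proofs of non-left-orderability usually start from a concrete description of the manifold. This may be an alternating diagram \cite{BGW,Gr}, a strong Heegaard diagram \cite{LL} or a plumbing graph \cite{BC,Ne}. In \cite{N1}, Nie described the $(1,1)$ L-space knots explicitly, and deduced that L-space surgeries on those in $S^3$ are not left-orderable. Later \cite[Section 1.1]{N2} he discussed the hope for a topological characterization that would serve the same purpose for all L-spaces, and he treated the following family, which Agol \cite{Ag} had studied on the Floer side.

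\begin{previous}\cite[Theorem 1.1]{N2}
Alternating surgeries on flat fully augmented chainmail links have non-left-orderable fundamental groups.
\end{previous}

Without such a description, one can search through sign assignments on a ball in the group \cite{CD,Du}. This search has no known bound. Several problems about $3$-manifolds are known to be NP-hard, for example \cite{AHT,BDS,KS}, but we know of no earlier lower bound for left-orderability. We prove one.

\begin{theorem}\label{main}
It is NP-hard to decide whether the fundamental group of a triangulated closed $3$-manifold is left-orderable. This remains true for irreducible rational homology spheres.
\end{theorem}

More precisely, we prove the following.

\begin{theorem}\label{reduction}
A polynomial-time algorithm takes a $3$-SAT formula $\varphi$ and returns a triangulation of an irreducible rational homology sphere $Y_\varphi$ such that
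\begin{enumerate}[label=(\alph*)]
\item if $\varphi$ is unsatisfiable, then every homomorphism $\pi_1(Y_\varphi)\to\mathrm{Homeo}_+(\R)$ is trivial;
\item if $\varphi$ is satisfiable, then $\pi_1(Y_\varphi)$ is left-orderable.
\end{enumerate}
\end{theorem}

A certificate of non-left-orderability for $Y_\varphi$ is a certificate of unsatisfiability for $\varphi$. This limits what any general description can achieve.

\begin{theorem}\label{certificate}
Unless $\mathrm{NP}=\mathrm{coNP}$, the irreducible rational homology spheres with non-left-orderable fundamental group cannot be characterized by the existence of a structure that has polynomial size and can be verified in polynomial time.
\end{theorem}

The proofs use neither Floer homology nor any part of the L-space conjecture. The manifolds $Y_\varphi$ are toroidal. We make no claim about the problem restricted to hyperbolic manifolds, and we give no upper bound on its complexity.

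We build $Y_\varphi$ from a chainmail link, and use the link group and the sign comparison along edges from \cite{N2}. The difference is that we attach trefoil exteriors at some vertices, where the strict positivity needed in \cite{N2} fails. Each of them can supply less than one full period of displacement, as in the Milnor--Wood inequality \cite{EHN}, and two neighbouring vertices compete for this supply. The competition encodes the formula. Section \ref{description} gives the construction. Section \ref{nonLO} proves part (a) by a depth-first search in the plane, and Section \ref{LO} proves part (b) by deforming a representation to $\widetilde{\mathrm{PSL}}_2(\R)$.

\section{Description of the manifolds}\label{description}

\subsection{Paired graphs}

We use a planar version of the problem of paths avoiding forbidden pairs \cite{GMO}.

\begin{definition}
A \emph{paired graph} is a connected plane graph $\Gamma$ with two leaves $s$ and $t$, together with a partition into pairs of the edges not incident to $s$ or $t$. The midpoints of the two edges of each pair are joined by an arc. These arcs are disjoint, their interiors miss $\Gamma$, and $s$ and $t$ lie on the unbounded face of the union of $\Gamma$ and the arcs. A \emph{free path} is a path from $s$ to $t$ in $\Gamma$ that contains at most one edge of each pair.
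\end{definition}

\begin{lemma}\label{paired}
From a $3$-SAT formula $\varphi$ one can construct in polynomial time a paired graph, with all degrees at most $6$, which has a free path if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
By \cite{Lic} we may assume that the incidence graph $I$ of variables and clauses is planar. Eliminate the unit clauses and the variables with one occurrence; if this decides $\varphi$, use a fixed paired graph with the right answer. Replace each remaining variable by one copy for each occurrence, and join the copies by a cycle of implications in their planar order. Now every clause has two or three literals, and every variable occurs three times, with both signs.

Draw $I$ with straight edges. Draw an arc from a point $s$ on the far left to a point $t$ on the far right, through all vertices of $I$, crossing the edges polynomially many times. By bending it near the vertices, we make it separate the positive from the negative occurrences at each variable, and split the edges at each clause as $1+1$ or $2+1$. We place a block at each point where the arc meets $I$.
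\begin{itemize}
\item At a crossing or a clause with two literals, the block is a bigon.
\item At a variable, it is a bigon in which the side facing two occurrences is subdivided into two edges.
\item At a clause with three literals, it has vertices $A,M,B$ in this order along the arc. It has two edges $a,a'$ from $A$ to $M$, two edges $b,b'$ from $M$ to $B$, and one edge $c$ from $A$ to $B$. The edges $a,b$ face the side with two literals, and $c$ faces the other side. The edges $a',b',c$ bound a triangle, inside which we pair $a'$ with $b'$.
\end{itemize}
Concatenate the blocks in their order along the arc, and attach $s$ and $t$ as leaves. Each segment of $I$ between two blocks pairs the two edges at its ends. This is a paired graph.

A path from $s$ to $t$ crosses every block. Declare a variable false if the path takes the side facing its positive occurrences, and true otherwise. In a clause block, a free path uses an edge facing some literal, since it cannot use both $a'$ and $b'$. Follow the corresponding edge of $I$ toward the variable. In each successive block the path avoids the side facing the clause. So the literal is true.

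Conversely, given a satisfying assignment, take the corresponding sides at the variables. At a crossing, take the side facing the variable if the literal is true, and the other side if it is false. At a clause, choose one true literal. Take the side facing it if the block is a bigon, and the corresponding route among $ab'$, $a'b$ and $c$ otherwise. The resulting path is free.
\end{proof}

We form a plane graph $G$ as follows. The vertices of $\Gamma$ other than $s,t$ are the \emph{hubs}. The midpoint of each paired edge becomes a vertex, called a \emph{switch}. The midpoint of each pairing arc becomes a vertex, called a \emph{lock}, adjacent to two switches. Finally we add a vertex $w$ in the unbounded face, adjacent to $s$ and $t$. The locks and the vertices $s,t$ are the \emph{sources}. Let $n$ be the number of vertices of $G$.

\subsection{Two Seifert fibered pieces}

All actions on $\R$ preserve orientation. A homeomorphism $g$ is \emph{positive at} $r$ if $g(r)>r$, and its \emph{sign} at $r$ is the sign of $g(r)-r$. Let $\cG=\widetilde{\mathrm{PSL}}_2(\R)$ act on the universal cover $\R$ of $\R P^1$, so that the generator $T$ of the center is translation by $1$.

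Take lifts of two rotations of the hyperbolic plane, with translation numbers $r_1,r_2>0$ where $r_1+r_2<1$. If the centers are at distance $d$, the product has trace
$$2\cos\pi r_1\cos\pi r_2-2\sin\pi r_1\sin\pi r_2\cosh d.$$
As $d$ grows from $0$, the product is therefore first elliptic, with every translation number in $[r_1+r_2,1)$, and eventually hyperbolic, with translation number $1$.

For an integer $K\ge 4$, let $E$ be the Seifert fibered space over the disk with
$$\pi_1(E)=\langle a,b,f\mid [a,f]=1,\ a^{K^2-1}=f^K,\ b^{K^3}=f\rangle$$
and peripheral subgroup $\langle ab,f\rangle$. We use the peripheral basis $\mu_E=ab$, $\lambda_E=(ab)^Kf^{-1}$.

\begin{lemma}\label{E}
\begin{enumerate}[label=(\alph*)]
\item In any action of $\pi_1(E)$, the elements $a,b,f,\mu_E,\lambda_E$ have the same sign at each point.
\item Let $\gamma_r$ be an elliptic or hyperbolic one-parameter subgroup of $\cG$, and let $2/K\le c\le K-2$. Then $\pi_1(E)$ has an action with $\mu_E=\gamma_1$ and $\lambda_E=\gamma_c$.
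\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=a^Kf^{-1}$, so that $m^K=a$. Then $a,b,f,m$ have the same sign at each point. On a component of the set where they are positive, we have $\mu_E>a$ and hence $\lambda_E>m$. The negative case is symmetric. This proves (a).

Let $f=T$, and let $a,b$ be lifts of rotations. By the calculation above, $\mu_E$ can be an elliptic element with any translation number $\tau$ in $[K/(K^2-1)+K^{-3},1)$. The pair $(\mu_E,\lambda_E)$ is then conjugate to a pair of translations with ratio $K-1/\tau$, and these ratios cover $[2/K,K-2]$. Each nonconstant orbit of $\gamma_r$ is a line on which $\gamma_r$ acts by translations. Use the action with ratio $c$ on each of these lines, and fix the remaining points.
\end{proof}

Let $N$ be the trefoil exterior, with $\pi_1(N)=\langle a,b\mid a^2=b^3\rangle$. We use the peripheral basis $x_N=a^2$, $g_N=a^{-1}b$.

\begin{lemma}\label{N}
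\begin{enumerate}[label=(\alph*)]
\item In any action of $\pi_1(N)$, a fixed point of $x_N$ is a global fixed point. If $x_N(p)>p$, then there is a point $q$ with $g_N(q)\le q\le p<x_N(q)$.
\item Let $g\in\cG$ be hyperbolic with translation number $0$, and let $r\in\R$. Then $\pi_1(N)$ has an action with $g_N=g$ and $x_N=Tg^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $a,b,x_N$ have the same sign at each point. Let $I$ be the component containing $p$ of the set where they are positive. If $g_N$ were positive throughout $I$, then $b>a$, and so $x_N=b^3>a^3>x_N$ on $I$. Thus $g_N(q)\le q$ for some $q\in I$. Translating $q$ by a power of $x_N$ proves (a).

For (b), take lifts of rotations with translation numbers $1/2$ and $1/3$ and distant centers. Then $x_N=T$, and $g_N=T^{-1}ab$ is hyperbolic with translation number $0$. Conjugate $g_N$ to $g$ on an interval between consecutive attracting fixed points. Extend the conjugacy so that it carries $T$ to $Tg^r$.
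\end{proof}

\subsection{The link group}

The flat fully augmented chainmail link of $G$ is defined as follows \cite{Ag}, \cite[Section 3]{N2}. For each vertex, take the boundary of a small disk in the plane. For each edge, take a circle that passes through the disks of its two endpoints, running once above and once below the edge.

A \emph{dart} is an edge together with one of its endpoints. A \emph{corner} is the angle between two consecutive darts at a vertex. We go counterclockwise around each vertex, so each dart has a face before it and a face after it. The Wirtinger presentation reduces to one generator $x_v$ for each corner at each vertex $v$, and one generator $y$ for each dart. The two darts of an edge have inverse generators. For a dart at $v$ on the edge $uv$, write $x_v,x_u$ for the adjacent corners in the face before it, and $x_v'$ for the corner after it. The relations are
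\begin{equation}\label{relations}
x_v'=yx_vy^{-1},\qquad [y,\lambda]=1,\quad\mbox{where }\lambda=x_v^{-1}x_u.
\end{equation}
The second relation says that $x_v^{-1}x_u$ is the same element on both sides of the edge. The pair $(y,\lambda)$ is a meridian and a longitude of the edge circle. If $y_1,\dots,y_d$ are the darts at $v$ in order, starting from a given corner, then $x_v$ and
$$\ell_v=y_d\cdots y_1$$
are a meridian and a longitude of the vertex circle. We leave the corner out of the notation when it is clear.

We obtain $Y_\varphi$ by attaching the following pieces to the link exterior:
\begin{itemize}
\item at a switch, a solid torus imposing $\ell_v=x_v$;
\item at an edge, a copy of $E$ with $(\mu_E,\lambda_E)=(y,\lambda)$;
\item at a hub, a copy of $E$ with $(\mu_E,\lambda_E)=(\ell_v,x_v)$;
\item at $w$, a copy of $E$ with $(\mu_E,\lambda_E)=(\ell_wx_w^{-1},x_w)$;
\item at a source, a copy of $N$ with $(x_N,g_N)=(x_v,g_v)$, where $g_v=\ell_v^{-1}$.
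\end{itemize}
Here $K$ is a fixed power of $n$, whose exponent is an absolute constant chosen in Section \ref{LO}. The link has $O(n)$ crossings, and all Seifert invariants and gluing coefficients are polynomially bounded. So a triangulation of $Y_\varphi$ can be constructed in polynomial time.

The fillings at the switches are $\pm1$ surgeries on an unlink. Blowing them down leaves a link in $S^3$. In this link each vertex circle links its edge circles once, and the three edge circles at a switch link each other once. Since $G$ is connected, the link is non-split. Its exterior is therefore irreducible with incompressible boundary, as are $E$ and $N$. Hence $Y_\varphi$ is irreducible.

Lemmas \ref{E} and \ref{N} give the following rules for any action of $\pi_1(Y_\varphi)$.
\begin{enumerate}[label=(R\arabic*)]
\item For a dart $y$ at $v$ on the edge $uv$, the numbers $y(r)-r$ and $x_u(r)-x_v(r)$ have the same sign. The corners may be taken on either side of the edge.
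\item Suppose $x_v(r)>r$. Then $\ell_v(r)>r$ if $v$ is a hub, $\ell_v(r)=x_v(r)$ if $v$ is a switch, and $\ell_v(r)>x_v(r)$ if $v=w$.
\item At a source, $g_v$ fixes the fixed points of $x_v$. If $x_v(p)>p$, there is a point $q$ with $g_v(q)\le q\le p<x_v(q)$. Since $g_v$ commutes with $x_v$, we also have $g_v(p)<x_v(q)$.
\item If every $x_v$ acts trivially, then the action is trivial.
\end{enumerate}

In an action by translations, $\ell_v$ has the sign of $x_v$ at every vertex; at a source it is one sixth of $x_v$. Applying (R1) where $x_v$ is largest and where it is smallest shows that every $x_v$ is trivial. By (R4), $Y_\varphi$ is a rational homology sphere.

\section{Non-left-orderable groups}\label{nonLO}

In this section we prove Theorem \ref{reduction}(a). Fix an action of $\pi_1(Y_\varphi)$ on $\R$.

\subsection{Crossing a lock}

Let $\tau$ be a lock between the switches $\sigma$ and $\sigma'$. Let $y$ and $y'$ be the darts toward $\tau$ at $\sigma$ and $\sigma'$. Then $y$ leads from a face $F$ to a face $F'$, and $y'$ leads back. At the corner of $\tau$ in $F$, the element $g=g_\tau$ equals $y'y$. We write $x_\sigma,x_\tau,x_{\sigma'}$ for the corners in $F$, and $\bar x_\sigma,\bar x_\tau,\bar x_{\sigma'}$ for those in $F'$.

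The next lemma says that one can cross the lock and come back without moving up, at a cost of less than one period to at most one of the two switches.

\begin{lemma}\label{lock}
Suppose $x_\sigma(p)>p$. One can choose a point $p'$, and name at most one of $\sigma,\sigma'$ as the \emph{payer}, so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $\sigma$ is the payer, then $p'<y(p)<\bar x_\sigma(p')$. Otherwise $p'=y(p)$.
\item Let $r\le p'$ and $\bar x_{\sigma'}(r)>r$. If $\sigma'$ is the payer, then $y'(r)<x_{\sigma'}(p)$. Otherwise $y'(r)\le p$.
\item If $p'>p$, then $x_{\sigma'}(p)>\max(p,g(p))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $g(p)\le p$. Take $p'=y(p)$ and no payer. Then (a) and (b) are clear. If $p'>p$, then $y'^{-1}(p)\ge y(p)>p$, and (R1) gives $x_{\sigma'}(p)>x_\tau(p)>x_\sigma(p)>p$. This proves (c).

From now on let $g(p)>p$. By (R3), $x_\tau(p)\ne p$.

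Suppose that $x_\tau(p)<p$. Take $p'=y(p)$ and no payer. By (R1) we have $p'<p$, so only (b) needs proof. If $\bar x_\tau(r)\le r$, then (R1) gives $y'(r)<r<p$. Otherwise $\bar x_\tau$ is positive at $r$ and negative at $p'$, so it has a fixed point $z\in(r,p')$. Then $y^{-1}(z)$ is fixed by $x_\tau$, and hence by $g$. So $y'(r)<y'(z)=y^{-1}(z)<p$.

Finally suppose that $x_\tau(p)>p$. If $x_{\sigma'}(p)>g(p)$, then $p'=y(p)$ with payer $\sigma'$ satisfies all three conditions. Otherwise choose $q$ by (R3), so that
$$x_{\sigma'}(q)\le x_{\sigma'}(p)\le g(p)<x_\tau(q)\le x_\tau(p).$$
By (R1), $y'$ is positive at both $q$ and $p$. Take $p'=y'^{-1}(p)$ with payer $\sigma$. Then $p'<p$, and (b) and (c) hold. Since $g(q)\le q$, we have $y(q)\le y'^{-1}(q)<q$. So (R1) gives $x_\sigma(q)>x_\tau(q)>p$. Also $q\le g^{-1}(p)$, and therefore
$$g^{-1}(p)<p<x_\sigma(g^{-1}(p)).$$
Applying $y$ gives (a).
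\end{proof}

\subsection{The search}

Regard each lock with its two edges as a single \emph{lock edge} between two switches. Call the other edges \emph{ordinary}. Fix a face $F_0$ incident to both $s$ and $t$, namely one of the two faces at $w$.

We run a depth-first search that carries a real number, its \emph{value}. A \emph{visit} to a vertex $v$ starts at a corner, with a value at which $x_v$ is positive. It treats the darts at $v$ in counterclockwise order. The root treats all its darts. Any other vertex starts just after the dart leading to its parent, and stops just before that dart.

Suppose that we reach a dart $y$ with value $r$. If its edge has not been treated before, put $r'=y(r)$ for an ordinary edge, and let $r'$ be given by Lemma \ref{lock} for a lock edge. Call the dart \emph{open} if $r'\ge r$ in the first case, or $r'>r$ in the second. There are three kinds of step.
\begin{itemize}
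\item \emph{Descent.} If the other endpoint $u$ has not been visited and the dart is open, visit $u$, starting in the current face with value $r$. This is allowed by (R1) or Lemma \ref{lock}(c). The visit ends in the face after $y$, with a value $r''$. Continue at $v$ with the value $\min(r'',x_v(y(r)))$.
\item \emph{First crossing.} If the edge has not been treated and we do not descend, continue with the value $r'$.
\item \emph{Second crossing.} Suppose that the edge was crossed earlier from its other end, starting with value $p$. Continue with $y(r)$ for an ordinary edge, and with $\min(p,y(r))$ for a lock edge.
\end{itemize}
If the root is $s$ and the search visits $t$, then at the corner of $t$ in $F_0$ we replace the value $r$ by $g_t(r)$. We call this the \emph{jump}. If the root is $t$, we do the same at $s$. For any other root, we stop the search if it reaches $s$ or $t$.

A switch \emph{pays} if its crossing of the lock edge ends at a value less than $y(r)$. A descent is \emph{rich} if it ends at the value $x_v(y(r))$.

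\begin{lemma}\label{search}
The search is well defined. If it is not stopped, the following hold.
\begin{enumerate}[label=(\alph*)]
\item At most one switch pays at each lock.
\item Without a jump, the final value is at most the initial value. With a jump, the value before the jump is at most the initial value, and the value after the jump is at least the final value.
\item Suppose that a visit to $v$ starts with value $r_0$ and contains no jump. Let $r_1$ be its last value, to which we apply the remaining dart at $v$ if $v$ is not the root. If the visit has $i$ rich descents and $j\in\{0,1\}$ payments, then
\begin{equation}\label{lower}
r_1\ge x_v^{\,i-j}\ell_v(r_0).
\end{equation}
The inequality is strict if $j=1$, or if a descent that is not rich ends above $y(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The search follows the boundary of a plane tree. The edges crossed twice are disjoint chords in the complement of this tree, so their pairs of crossing times do not interlace. No such pair encloses the jump. Otherwise the chord and the tree would contain a cycle separating the initial corner from the corner of the jump, and both corners lie in $F_0$.

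We claim that the value after a second crossing is at most the value before the matching first crossing. Apart from the jump, the value can go up only when an edge is crossed. An edge crossed only once has an unvisited endpoint, so it was not open and did not raise the value. By induction on the nesting of the chords, the value before a second crossing is therefore at most the value after the first. The claim follows from the rule for second crossings. The same argument gives (b).

It also verifies the hypothesis $r\le p'$ of Lemma \ref{lock}(b) at every second crossing of a lock edge. We now check, by induction on time, that each step at $v$ ends in the interval
$$\big(x_v^{-1}(y(r)),\ x_v(y(r))\big],$$
and ends below $y(r)$ only when $v$ is the payer of the lock being crossed. This keeps the value in the set where $x_v$ is positive, and proves (a). For crossings it follows from Lemma \ref{lock}. Since the darts conjugate the corners at $v$ to one another, composing the steps of a completed visit gives \eqref{lower}.

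It remains to show that a descent ends at or above $y(r)$. For an ordinary edge the visit to the child $u$ has $r_1=y^{-1}(r'')$, so we need $r_1\ge r_0$. This follows from \eqref{lower} and (R2) if $u$ is not a source. If $u$ is $s$ or $t$, the jump cancels $\ell_u$, and the same composition gives $r_1\ge r_0$. For a lock edge, the child $\sigma'$ does not pay, because its only lock leads to its parent. So \eqref{lower} and Lemma \ref{lock}(c) give
$$y'(r'')\ge x_{\sigma'}(r)>y'(y(r)),$$
as required.
\end{proof}

\subsection{The two ends}

Assume from now on that $\Gamma$ has no free path. At $s$ and $t$ we use the corners in $F_0$.

\begin{lemma}\label{cover}
If $g_s(q)\le q<x_s(q)$, then there is a point $r\le q$ with $x_t(r)>r$ and $g_t(r)\ge x_s(q)$. The same holds with $s$ and $t$ exchanged.
\end{lemma}

\begin{proof}
Run the search from $s$ with value $q$. The root has a child, since otherwise both of its crossings would lower the value strictly, while $\ell_s(q)\ge q$. This child is a hub or $w$. By \eqref{lower} and (R2), that descent ends strictly above the value a crossing would give. So the final value exceeds $q$. By Lemma \ref{search}(b) there is a jump, and $t$ is visited.

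Consider the path from $s$ to $t$ in the search tree. It contains $w$ or a switch that does not pay. Indeed, a switch that descends through its lock does not pay. So if the path avoided $w$ and all its switches paid, it would lie in $\Gamma$, and by Lemma \ref{search}(a) it would be free.

Let $u$ be the first such vertex on the path. All earlier edges of the path are ordinary. By \eqref{lower} and (R2), the visit to $u$ satisfies
\begin{equation}\label{gain}
r_1\ge x_u(r_0).
\end{equation}
If $v$ is the parent of $u$, then $x_u(r_0)\ge x_v(r_0)$ by (R1), because the dart was open. So the descent from $v$ is rich. If $v$ is a hub or a switch, then \eqref{lower} with $i\ge1$ shows that $v$ satisfies \eqref{gain} too. Continuing to the root, we find that the final value is at least $x_s\ell_s(q)\ge x_s(q)$. By Lemma \ref{search}(b), the value $r$ before the jump has the required properties.
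\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}(a)]
Suppose that the action is nontrivial. By (R4), after reversing the line if necessary, some $x_v$ is positive at some point. We first show that we can take $v$ to be $s$ or $t$.

If $v$ is a lock, take $q$ from (R3). Then $y(q)\le y'^{-1}(q)$, so $y(q)\le q$ or $y'(q)\le q$. By (R1), one of the adjacent switches is positive at $q$. So we may assume that $v$ is not a lock. If $v$ is a hub, a switch or $w$, run the search from $v$. If it were not stopped, its final value would exceed its initial value by \eqref{lower} and (R2), contrary to Lemma \ref{search}(b). So it reaches $s$ or $t$.

By symmetry, assume that $x_s$ is positive somewhere. By (R3), choose $q$ with $g_s(q)\le q<x_s(q)$. Take $r$ from Lemma \ref{cover}. By (R3) at $t$, there is a point $q'\le r$ with $g_t(q')\le q'<x_t(q')$ and $g_t(r)<x_t(q')$. Lemma \ref{cover}, applied at $t$, gives $r'\le q'$ with
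$$g_s(r')\ge x_t(q')>g_t(r)\ge x_s(q)>q.$$
But $r'\le q$, so $g_s(r')\le g_s(q)\le q$. This is a contradiction.
\end{proof}

\section{Left-orderable groups}\label{LO}

In this section we prove Theorem \ref{reduction}(b). Let
$$s,\ v_0,\ \sigma_1,\ v_1,\ \dots,\ \sigma_k,\ v_k,\ t$$
be a free path, with hubs $v_j$ and switches $\sigma_j$. The locks $\tau_j$ of the $\sigma_j$ are distinct. With the path, they span an induced tree $\cT$ in $G$. Let $U$ be the subgraph induced by the vertices outside $\cT$ other than $w$.

We construct a representation of the link group in $\cG$ that depends on a small parameter $\delta$, and then extend it over the Seifert pieces. We call a quantity \emph{moderate} if its absolute value or norm is at most $n^c$, for an absolute constant $c$. The constants in $O(\cdot)$ are moderate. Real powers of elements near the identity, and of hyperbolic elements with translation number $0$, are taken in their one-parameter subgroups. A vector in $\mathfrak{sl}_2(\R)$ is \emph{positive} if its vector field on $\R P^1$ is everywhere positive.

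We orient every edge, and let $y_e,\lambda_e$ belong to the dart at its head. Path edges point toward $t$, the edge $\tau_j\sigma_j$ points toward $\sigma_j$, and edges leaving $\cT$ point outward. The edges of $U$ are oriented below. Each $y_e$ on the path leads from one side of the path, called the $+$ side, to the other, called the $-$ side.

\subsection{The first step}

We first specify the limit of the representation as $\delta\to0$. It consists of a vector $\xi$ at each corner of a hub, switch or lock, and of an element or vector on each edge not incident to $w$.

Put $\rho=(n-1)/(n+1)$, $\cosh\omega=2n$ and $\kappa=\tanh\omega$, where $\omega>0$. Let
$$H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
P_j=\begin{pmatrix}0&\rho^j\\ \rho^{-j}&0\end{pmatrix},\qquad
J_j=\begin{pmatrix}0&\rho^j\\ -\rho^{-j}&0\end{pmatrix}.$$
These matrices are uniformly bounded for $0\le j\le k$. For each $j$ they anticommute, and $J_jP_j=H$, $HP_j=J_j$. Define
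$$A_j=\exp(\omega P_j)\in\cG,\qquad \xi_j^\pm(r)=J_j+rP_j\pm\kappa H.$$
Direct multiplication gives
\begin{equation}\label{identities}
A_j\,\xi_j^+(r)\,A_j^{-1}=\xi_j^-(r),\qquad \xi_{j-1}^\pm(-1/n)=\xi_j^\pm(1/n).
\end{equation}
The vectors $\xi_j^\pm(0)$ are positive, with determinant $1/(4n^2)$. The second vector in \eqref{identities} has determinant $-3/(4n^2)$.

On the two path edges at $v_j$ we put $y_e=A_j$. On the $\pm$ side, we give $v_j$ the vector $\xi_j^\pm(0)$, and $\sigma_j$ the vector $\xi_j^\pm(1/n)$. On the edge $\tau_j\sigma_j$ we put
$$z_j=TA_jA_{j-1}^{-1}\quad\mbox{or}\quad z_j=TA_{j-1}^{-1}A_j,$$
according as $\tau_j$ is on the $-$ side or the $+$ side. Then $\ell_{\sigma_j}=T$.

The element $z_j$ is hyperbolic with translation number $0$. Indeed,
$$\tr(A_jA_{j-1}^{-1})=2-\frac{4(4n^2-1)}{n^2-1}\in[-18,-14].$$
So $A_jA_{j-1}^{-1}$ is hyperbolic with odd translation number. This number is $\pm1$, since both factors have fixed points. It is $-1$, since $A_j$ is negative at the fixed points of $A_{j-1}$.

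By \eqref{identities}, $z_j$ commutes with the vector of $\sigma_j$ on the side of $\tau_j$. That vector therefore equals $\beta_j\log z_j$, where $|\beta_j|$ is comparable to $1/n$. We give $\tau_j$ the vector $(\beta_j+1)\log z_j$.

Now consider a component of $U$. It contains a hub or a switch. Following a path in $\Gamma$ toward $\cT$, we find a switch $u_0$ in the component adjacent to a hub of $\cT$. Call this edge the \emph{root edge}, and let $\xi_*$ be the positive vector of the hub on that side. Choose a spanning tree of the component, rooted at $u_0$. Assign to its vertices distinct numbers $Z_u\in\{L,2L,\dots,nL\}$, decreasing away from $u_0$ along the tree, and put $\xi_u=Z_u\xi_*$. We choose the moderate integer $L\ge2$ so that $(L-1)\xi_*-\xi$ is positive for every vector $\xi$ assigned in $\cT$. Orient each edge of the component toward its endpoint with the smaller $Z_u$.

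Let $\nu_u=1/6$ at a lock and $\nu_u=1$ at the other vertices. Let $F_u$ be the sum of $\nu_{u'}Z_{u'}$ over $u$ and its descendants. Define
$$c_e=\frac{F_u}{Z_{u'}-Z_u}\ \mbox{ on a spanning tree edge from $u'$ to $u$},\qquad
c_e=\frac{F_{u_0}}{Z_{u_0}-1}\ \mbox{ on the root edge}.$$
On such an edge, with head $u$, we put the vector $\eta_e=F_u\xi_*$. On every other edge meeting the component, we put $c_e=\delta$ and $\eta_e=0$.

\subsection{The second step}

Put $\varepsilon=\delta^3$. We look for elements of the following form.
\begin{itemize}
\item At one corner of each hub, switch or lock, $x_v=T\exp(\varepsilon\xi_v)$ if $v\in\cT$, and $x_v=\exp(\varepsilon\xi_v)$ if $v\in U$.
\item We have $y_e=\exp(\eta_e)$ on the edges of $\cT$, and $y_e=\exp(\varepsilon\eta_e)$ on the edges meeting $U$. On the edge $sw$, we have $y_{sw}=\exp(\delta\eta_{sw})$.
\end{itemize}
The remaining corners are defined by the first relation of \eqref{relations}. We keep $y_{sv_0}=A_0$ fixed, and leave $y_{tw}$ undefined for now. On the $+$ side we set
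\begin{equation}\label{ends}
x_w=\exp(\delta J_0),\qquad x_s=T\,(y_{sw}A_0)^{\delta^2\kappa/\omega},\qquad
x_t=x_{v_k}\,y_{v_kt}^{-\delta^2\kappa/(\alpha\omega)},
\end{equation}
where $\alpha=(\rho^k+\rho^{-k})/2$. Here $y_{sw}A_0=g_s$, so $x_s$ commutes with $\ell_s$. We impose the following equations, in which the real numbers $a_j$ and $b_e$ are further unknowns:
$$\begin{array}{ll}
y_e=T\lambda_e^{-1} & \mbox{on the edge } sw,\\[2pt]
\lambda_e=y_e^{\delta^2\kappa/\omega} & \mbox{on the edge } sv_0,\\[2pt]
\lambda_e=y_e^{\varepsilon b_e} & \mbox{on the edges of $\cT$ not incident to $s$ or $t$},\\[2pt]
y_e=(T\lambda_e^{-1})^{c_e} & \mbox{on the edges from $\cT$ to $U$},\\[2pt]
y_e=\lambda_e^{c_e} & \mbox{on the edges of $U$},\\[2pt]
\ell_v=\exp(\delta\xi_v) & \mbox{at the hubs of $\cT$},\\[2pt]
\ell_v=x_v & \mbox{at the switches of $\cT$},\\[2pt]
x_v=Tg_v^{\varepsilon a_j} & \mbox{at the lock } v=\tau_j,\\[2pt]
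\ell_u=x_u^{\nu_u} & \mbox{at the vertices of $U$}.
\end{array}$$
Each of them implies that the corresponding peripheral pair commutes.

\begin{lemma}\label{solve}
There is an absolute constant $c$ such that, for $0<\delta\le n^{-c}$, these equations have a solution within $O(\delta)$ of the data of the first step.
\end{lemma}

\begin{proof}
In each equation, take the logarithm of the quotient of the two sides. Divide it by $\delta$ for the edge $sw$, by $1$ for the hubs and switches of $\cT$, and by $\varepsilon$ in all other cases. The resulting functions are analytic at $\delta=0$. Each involves boundedly many matrices with moderate entries, and each hyperbolic element in it has trace at least $3$. So they extend holomorphically, with moderate bounds, to a polydisc about our data whose inverse radius is moderate.

At $\delta=0$, the equation on $sw$ is $\eta_{sw}=J_0$. Given this, and since $\tr(J_0A_0)=0$, the equation on $sv_0$ becomes
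$$\xi_{v_0}=\frac{\kappa}{\omega}\,\frac{d}{d\delta}\Big|_{\delta=0}\log\big(\exp(\delta J_0)A_0\big)
=\frac{\kappa}{\sinh\omega}J_0A_0=\xi_0^+(0).$$
The other equations on $\cT$ become
\begin{equation}\label{limitT}
\xi_{\mathrm{tail}}-\xi_{\mathrm{head}}=b_e\log y_e,\qquad \ell_{v_j}=1,\qquad \ell_{\sigma_j}=T,\qquad \xi_{\tau_j}=a_j\log z_j,
\end{equation}
where $z_j$ is the element on $\tau_j\sigma_j$. No unknown from $U$ appears in them. Our data satisfy them, with $b_e=1/(n\omega)$ on the path, $b_e=1$ on $\tau_j\sigma_j$, and $a_j=\beta_j+1$. The remaining equations become
\begin{equation}\label{limitU}
\eta_e=\pm c_e(\xi_{\mathrm{tail}}-\xi_{\mathrm{head}}),\qquad
\sum_{e\text{ into }u}\eta_e-\sum_{e\text{ out of }u}\eta_e=\nu_u\xi_u,
\end{equation}
with the minus sign on edges from $\cT$. They hold by the choice of $c_e$.

We claim that the derivative of this system at $\delta=0$ has a moderate right inverse. So consider the linearized equations, with right-hand sides of norm at most $1$. The first two equations determine the variation of $\xi_{v_0}$.

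The rest of $\cT$ can be solved from one hub to the next. Given the variations at $v_{j-1}$, the equations \eqref{limitT} determine in turn the variations of the next path edge, of $\xi_{\sigma_j}$, of $z_j$ and $\xi_{\tau_j}$, of the element $y$ on $\sigma_jv_j$, and of the vector $\xi$ of $v_j$ on the $+$ side. To find $z_j$ we divide by $\beta_j$. One such step has moderate norm. We must prevent these norms from multiplying along the path.

Varying $a_j$ rescales $\log z_j$. If $\tr z_j=2\cosh\theta$, the resulting derivative of $\tr y$ with respect to $\theta$ has absolute value $4n(1+\cosh\theta)/\sinh\theta$. So we can choose the variation of $a_j$ to keep $\tr y$ fixed. We then choose the variation of $b_e$ on $\sigma_jv_j$ to keep $\tr(\xi y)$ fixed. Both corrections are moderate.

The variation of $(y,\xi)$ is now induced by an infinitesimal conjugation together with a rescaling of $\xi$. Indeed, a conjugation accounts for the variation of $y$. What remains of the variation of $\xi$ lies in the span of $J_j$ and $H$. This plane has the basis $\xi,[P_j,\xi]$, whose determinant in the coordinates $J_j,H$ is $-1/(2n^2)$. So the conjugation and the rescaling are moderate.

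Simultaneous conjugation is a symmetry of \eqref{limitT}, and so is simultaneous rescaling of all the $\xi$, $a_j$ and $b_e$. Apply this infinitesimal symmetry to the rest of $\cT$. By linearity, the next step can then start from zero variation at $v_j$. Thus the contributions of the $k$ steps add, and the solution on $\cT$ is moderate.

For a component of $U$, eliminate the $\eta_e$ from \eqref{limitU}. This leaves the matrix $Q-c_0E_{00}$ acting on the $\xi_u$. Here $Q$ is the weighted Laplacian of the spanning tree plus $\mathrm{diag}(\nu_u)$, the number $c_0$ belongs to the root edge, and $E_{00}$ is the matrix unit at $u_0$. We have $\|Q^{-1}\|\le6$. The vector $QZ$ is supported at $u_0$, with entry $F_{u_0}$. Hence
$$1-c_0(Q^{-1})_{u_0u_0}=1-\frac{Z_{u_0}}{Z_{u_0}-1}=-\frac1{Z_{u_0}-1}.$$
By the formula for the inverse of a rank one perturbation, $Q-c_0E_{00}$ has a moderate inverse. This proves the claim.

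By Cauchy's estimates, the first and second derivatives of the system are moderate on a smaller polydisc. The contraction mapping proof of the implicit function theorem, applied on the image of the right inverse, now gives the lemma.
\end{proof}

\subsection{The third and the last steps}

The third step is to define $y_{tw}$. The vertices $t$ and $w$ each have two corners, $x_t^\pm$ and $x_w^\pm$, which are conjugate through the edges $v_kt$ and $sw$ respectively. On every edge other than $tw$, the element $\lambda_e$ is the same on both sides. The product of these elements around each bounded face of $G-tw$ telescopes to $1$, so their product along a path in $G-tw$ depends only on its endpoints. Following the boundaries of the two faces at $tw$, we get
$$(x_w^+)^{-1}x_t^+=(x_w^-)^{-1}x_t^-.$$
Call this element $\lambda$. By \eqref{ends}, $\lambda=T\exp(-\delta J')$ with $J'=J_0+O(\delta)$.

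Write $x_t^\pm=T\exp(\delta^2\zeta^\pm)$. By \eqref{ends} and Lemma \ref{solve},
$$\zeta^+=-\frac{\kappa}{\alpha}P_k+O(\delta),\qquad \zeta^--\zeta^+=-2\kappa\delta H+O(\delta^2).$$
The vectors $\zeta^\pm$ have the same determinant, since the $x_t^\pm$ are conjugate. They have the same pairing with $J'$, since the elements $x_t^\pm\lambda^{-1}=x_w^\pm$ have the same trace. So a rotation $\exp(\phi J')$ conjugates $\zeta^+$ to $\zeta^-$. Because $[J_0,P_k]=2\alpha H$, we can take $\phi=\delta+O(\delta^2)$. We put $y_{tw}=\exp(\phi J')$. This element commutes with $\lambda$, and it conjugates $x_t^+$ to $x_t^-$ and $x_w^+$ to $x_w^-$. All the relations \eqref{relations} now hold.

The last step is to extend the representation over the attached pieces. Take $\delta=n^{-c}$ with $c$ a large absolute constant, and $K=n^{6c}$. These choices do not depend on the free path.

The relation $\ell_v=x_v$ holds at every switch. At each copy of $E$, the two peripheral elements are positive powers in a common one-parameter subgroup, as we now check.
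\begin{itemize}
\item On an edge of $\cT$, the element $y_e$ is hyperbolic, and $\lambda_e$ is a positive power of it.
\item On an edge of $U$, the element $\lambda_e$ is elliptic, and $y_e$ is a positive power of it.
\item On an edge leaving $\cT$, the element $T\lambda_e^{-1}$ is a small positive rotation, by the choice of $L$ or of $x_w$. The element $y_e$ is a small positive rotation about the same center. Both $y_e$ and $\lambda_e$ have positive translation number.
\item At a hub, $\xi_v$ is positive, and $x_v,\ell_v$ are positive rotations in its one-parameter subgroup.
\item At $w$, the element $\ell_wx_w^{-1}=\exp(\delta J_0+O(\delta^2))$ commutes with $x_w$. So it is a positive rotation about the same center.
\end{itemize}
In every case the ratio of the two parameters lies between $\delta^5$ and $\delta^{-5}$. So Lemma \ref{E}(b) applies.

At a source in $\cT$, the element $g_v$ is hyperbolic with translation number $0$, and $T^{-1}x_v$ is a real power of it. For $t$ this holds because $T^{-1}x_t$ is close to the identity and commutes with $g_t$. So Lemma \ref{N}(b) applies. At a lock in $U$, we send the generators $a,b$ of $\pi_1(N)$ to $x_u^{1/2},x_u^{1/3}$, which gives $g_N=x_u^{-1/6}=g_u$.

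By van Kampen's theorem we obtain a homomorphism $\pi_1(Y_\varphi)\to\mathrm{Homeo}_+(\R)$. It is nontrivial, since $x_w$ acts nontrivially. As $Y_\varphi$ is irreducible, $\pi_1(Y_\varphi)$ is left-orderable by \cite[Theorem 1.1]{BRW}. Together with Lemma \ref{paired} and Section \ref{nonLO}, this proves Theorem \ref{reduction}. Theorems \ref{main} and \ref{certificate} follow, because $3$-SAT is NP-complete.

\begin{remark}
Each switch of the free path carries a hyperbolic pair of pants, which is extremal for the Milnor--Wood inequality and uses the whole supply of its lock. Section \ref{nonLO} shows that every nontrivial action, of whatever form, must contain a path of switches that each have a lock to themselves.
\end{remark}

\begin{thebibliography}{BGW}

\bibitem[Ag]{Ag} I. Agol, \emph{Chainmail links and L-spaces}, arXiv:2306.10918.

\bibitem[AHT]{AHT} I. Agol, J. Hass and W. Thurston, \emph{The computational complexity of knot genus and spanning area}, Trans. Amer. Math. Soc. 358 (2006), 3821--3850.

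\bibitem[BDS]{BDS} D. Bachman, R. Derby-Talbot and E. Sedgwick, \emph{Computing Heegaard genus is NP-hard}, arXiv:1606.01553.

\bibitem[BC]{BC} S. Boyer and A. Clay, \emph{Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. 310 (2017), 159--234.

\bibitem[BGW]{BGW} S. Boyer, C. Gordon and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013), 1213--1245.

\bibitem[BRW]{BRW} S. Boyer, D. Rolfsen and B. Wiest, \emph{Orderable $3$-manifold groups}, Ann. Inst. Fourier 55 (2005), 243--288.

\bibitem[CD]{CD} D. Calegari and N. Dunfield, \emph{Laminations and groups of homeomorphisms of the circle}, Invent. Math. 152 (2003), 149--204.

\bibitem[Du]{Du} N. Dunfield, \emph{Floer homology, group orderability, and taut foliations of hyperbolic $3$-manifolds}, arXiv:1904.04628.

\bibitem[EHN]{EHN} D. Eisenbud, U. Hirsch and W. Neumann, \emph{Transverse foliations of Seifert bundles and self homeomorphism of the circle}, Comment. Math. Helv. 56 (1981), 638--660.

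\bibitem[GMO]{GMO} H. Gabow, S. Maheshwari and L. Osterweil, \emph{On two problems in the generation of program test paths}, IEEE Trans. Software Eng. 2 (1976), 227--231.

\bibitem[Gr]{Gr} J. Greene, \emph{Alternating links and left-orderability}, arXiv:1107.5232.

\bibitem[KS]{KS} G. Kuperberg and E. Samperton, \emph{Computational complexity and $3$-manifolds and zombies}, arXiv:1707.03811.

\bibitem[LL]{LL} A. Levine and S. Lewallen, \emph{Strong L-spaces and left-orderability}, Math. Res. Lett. 19 (2012), 1237--1244.

\bibitem[Lic]{Lic} D. Lichtenstein, \emph{Planar formulae and their uses}, SIAM J. Comput. 11 (1982), 329--343.

\bibitem[Ne]{Ne} A. N\'emethi, \emph{Links of rational singularities, L-spaces and LO fundamental groups}, Invent. Math. 210 (2017), 69--83.

\bibitem[N1]{N1} Z. Nie, \emph{An explicit description of $(1,1)$ L-space knots, and non-left-orderable surgeries}, arXiv:2102.10891.

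\bibitem[N2]{N2} Z. Nie, \emph{Chainmail links and non-left-orderability}, arXiv:2310.16830.

\end{thebibliography}

\end{document}
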